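\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\Co{\mathbf{C}}
\def\M{\mathbf{M}}
\def\E{\mathcal{E}}
\def\pa{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\res}{\mathbin{\llcorner}}

\title[Non-wetting drops in Cartan--Hadamard manifolds]{The isoperimetric inequality for non-wetting drops outside convex sets in Cartan--Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider drops with contact angle $\theta\in[\frac\pi2,\pi]$ resting on an arbitrary convex set in a Cartan--Hadamard three-manifold with sectional curvature at most $-\kappa\le0$. We show that their capillary energy is at least that of the spherical cap with the same volume and contact angle in the space of constant curvature $-\kappa$, and for $\frac\pi2<\theta<\pi$ we determine the cases of equality. This follows from a sharp filling inequality for two-dimensional cycles, valid in every ambient dimension, in which the cycle may cross the obstacle. The two endpoint angles give the inequalities of Kleiner, Choe--Ritor\'e and Schulze. In $\R^3$ we obtain a stronger form of the non-wetting case of the inequality of Fusco--Julin--Morini--Pratelli.
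\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete, simply connected Riemannian manifold of dimension $N\ge3$ with sectional curvature at most $-\kappa$, where $\kappa\ge0$, and let $\Co\subset M$ be a nonempty closed convex set. A drop resting on $\Co$ is described by a set of finite perimeter $E\subset M\setminus\Co$, and its capillary energy is
\[
J_{\lambda,\Co}(E):=P(E;M\setminus\Co)-\lambda\,\H^{N-1}(\pa^*E\cap\Co).
\]
The parameter $\lambda\in[-1,1]$ corresponds to the contact angle $\theta=\arccos\lambda$. The drop is called \emph{non-wetting} if $\lambda\le0$.

For $M=\R^N$, Fusco, Julin, Morini and Pratelli~\cite{FJMP} proved that, at given volume, no drop on a convex set has less energy than a spherical cap on a half-space. The case $\lambda=0$ is due to Choe, Ghomi and Ritor\'e~\cite{CGR}, and an anisotropic version was found in~\cite{AJM}. The proofs in~\cite{FJMP,AJM} use the ABP method, and through it the linear structure of $\R^N$.

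We ask whether nonpositive curvature suffices. For $\lambda=-1$ the energy is the perimeter and the question is the Cartan--Hadamard conjecture. In dimension three this was settled by Kleiner~\cite{Kl}, and Schulze~\cite{Sch} extended his result to two-dimensional cycles of any codimension. Proofs in higher dimensions have appeared in the recent preprints~\cite{CGW,OAI,ADNR}. For $\lambda=0$ and $N=3$ the answer is positive by a theorem of Choe and Ritor\'e~\cite{CR}. These two values are special, since the optimal drop is a ball, or becomes one after doubling across the obstacle. To our knowledge no other value of $\lambda$ has been treated in the literature, even in hyperbolic three-space. Here we cover the whole non-wetting range for three-dimensional drops.

Let $\mathbb M$ be the simply connected three-dimensional space of constant curvature $-\kappa$ and let $\mathbf H\subset\mathbb M$ be a closed half-space with totally geodesic boundary. For $\lambda\in[-1,0]$ and $m>0$ we denote by $B^\lambda[m]$ the \emph{cap} of volume $m$ obtained by removing $\mathbf H$ from a geodesic ball that meets $\pa\mathbf H$ with contact angle $\arccos\lambda$.

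\begin{theorem}\label{thm1}
Let $N=3$, let $\lambda\in[-1,0]$ and let $\Co$ have nonempty interior. If $E\subset M\setminus\Co$ has finite perimeter and $|E|=m\in(0,\infty)$, then
\begin{equation}\label{main1}
J_{\lambda,\Co}(E)\ge J_{\lambda,\mathbf H}(B^\lambda[m]).
\end{equation}
For $\lambda\in(-1,0)$, equality occurs exactly when $E$ is, up to a null set, the image of the closure of $B^\lambda[m]$ under a Riemannian isometric embedding that sends the base of the cap into $\pa\Co$.
\end{theorem}

The obstacle may be nonsmooth or unbounded, and neither a lower curvature bound nor a smallness condition on $m$ is needed.

We deduce~\eqref{main1} from a more general inequality. By a \emph{cycle} we mean a compactly supported integral $2$-current $T$ in $M$ with $\pa T=0$, and $\|T\|$ denotes its mass measure, see~\cite{Fed,SimB}. We set
\[
J_{\lambda,\Co}(T):=\|T\|(M\setminus\Co)-\lambda\|T\|(\Co),\qquad
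V_\Co(T):=\inf\big\{\|S\|(M\setminus\Co):\ \pa S=T\big\},
\]
where $S$ ranges over compactly supported integral $3$-currents.

\begin{theorem}\label{thm2}
Let $N\ge3$ and $\lambda\in[-1,0]$. Every cycle $T$ with $V_\Co(T)=m>0$ satisfies
\begin{equation}\label{main2}
J_{\lambda,\Co}(T)\ge J_{\lambda,\mathbf H}(B^\lambda[m]).
\end{equation}
\end{theorem}

Since $T$ may pass through $\Co$, the wetted area in~\eqref{main1} can be replaced by the least area of a surface spanning the contact line. This strengthens the non-wetting case of~\cite{FJMP} already in $\R^3$. If $\Co$ is a point and $\lambda=-1$, then~\eqref{main2} is the inequality of~\cite{Sch}. For $M=\R^N$ and $\lambda=0$ it is the two-dimensional case of Krummel's inequality~\cite{Kr}. None of these results is used in the proof.

We do not obtain the full Cartan--Hadamard analogue of~\cite{FJMP}. The wetting range $\lambda>0$ and drops of dimension larger than three are left open. Our argument needs the wetted area to have a nonnegative coefficient, and it relies on a monotonicity formula that is specific to surfaces.

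\subsection{Overview of the proof}

Take $\kappa=0$ and put $\mu=-\lambda$. Following Almgren~\cite{Alm} and Kleiner~\cite{Kl}, we look for a lower bound on the mean curvature $H$ of a minimizer. If $A$ is the area of its free surface, the bound is
\begin{equation}\label{introW}
H^2A\ge8\pi(1+\mu).
\end{equation}

We obtain~\eqref{introW} from Simon's monotonicity formula~\cite{SimW}, centered at a point of the contact line. Arguments of this type, related to the Li--Yau inequality~\cite{LY}, were used in nonpositive curvature in~\cite{Rit,CR,Sch}, and for capillary surfaces in a Euclidean half-space or ball in~\cite{WXZ}. On a curved obstacle the radial variation drags the wetted region into $\Co$, and a variation that keeps it on $\pa\Co$ produces a curvature term of the wrong sign. For this reason we allow surfaces to cross $\Co$, at cost $\mu$ per unit area. All contractions toward a point of $\Co$ then become admissible. It remains to show that the weighted density at a contact point is at least $(1+\mu)/2$, which we do without any boundary regularity theory.

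Inequality~\eqref{introW} says nothing about the wetted area $a$. As observed in~\cite{FJMP}, this is what prevents the known curvature estimates from giving the capillary inequality. To recover $a$ we minimize
\[
A+\mu a-\sigma J_{-\mu,\mathbf H}(B^{-\mu}[m]),\qquad \sigma<1,
\]
over the drop \emph{and over $\mu$}. Treating surface tensions as variables in this way is the idea of Lawlor's unification method~\cite{Law}. Let $A_0$, $a_0$, $H_0$ refer to the cap. Stationarity in $\mu$ gives $a=\sigma a_0$, and minimality with respect to the volume gives $H\le H_0$. A negative minimum therefore forces $A<A_0$. This contradicts~\eqref{introW}, because $H_0^2A_0=8\pi(1+\mu)$.

\section{Preliminary results}

By scaling we assume $\kappa\in\{0,1\}$. We put $s(r)=r$ if $\kappa=0$ and $s(r)=\sinh r$ if $\kappa=1$, and we let $c=s'$ and $q(r)=\int_0^rs$. Then
\begin{equation}\label{scq}
c=1+\kappa q,\qquad s^2=2q+\kappa q^2.
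\end{equation}
For $\mu\in[0,1]$ let $w=1$ on $M\setminus\Co$ and $w=\mu$ on $\Co$. Denoting the mass by $\M$, we write
\[
\E_\mu(T):=J_{-\mu,\Co}(T)=\int w\,d\|T\|=\mu\M(T)+(1-\mu)\|T\|(M\setminus\Co).
\]
The last expression shows that $\E_\mu$ is lower semicontinuous under weak convergence. The letter $K$ denotes positive constants that may change from line to line.

\subsection{Contractions and caps}

We use three standard facts on Cartan--Hadamard manifolds, see~\cite[Chapter~II.2]{BH} and Rauch's theorem. The distance between two geodesics is convex. The nearest-point projection onto a closed convex set is $1$-Lipschitz. The maps $\exp_y^{-1}$ are $1$-Lipschitz diffeomorphisms.

Let $f:M\to M$ be $1$-Lipschitz with $f(\Co)\subset\Co$. Our examples are the projection $p_\Co$ onto $\Co$, the projection onto a closed ball centered in $\Co$, and a constant map with value in $\Co$. The push-forward by $f$ increases neither the mass nor the mass outside $\Co$. Let $h:[0,1]\times M\to M$ be the geodesic homotopy from the identity to $f$, and set $D_fT:=h_\#([0,1]\times T)$ for an integral current $T$. Each $h(t,\cdot)$ is $1$-Lipschitz and maps $\Co$ into itself. Hence
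\begin{equation}\label{hom}
\begin{gathered}
\pa D_fT=f_\#T-T-D_f\pa T,\qquad \M(D_fT)\le\int\dist(x,f(x))\,d\|T\|,\\
\|D_fT\|(M\setminus\Co)\le\int_{M\setminus\Co}\dist(x,f(x))\,d\|T\|.
\end{gathered}
\end{equation}
In particular, a cycle supported in $\Co$ bounds a current supported in $\Co$.

For the cap $B^{-\mu}[m]$ we denote by $\rho$ the radius of the ball, by $H_0=2c(\rho)/s(\rho)$ its mean curvature, by $A_0$ the area of the spherical part and by $a_0$ the area of the base. We set
\[
I(m,\mu):=A_0+\mu a_0,\qquad I(0,\mu):=0.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:cap}
For $m>0$ and $\mu\in[0,1]$ the cap $B^{-\mu}[m]$ exists and is unique up to isometries, and $\rho$ stays bounded when $m$ does. The function $I$ is continuous on $[0,\infty)\times[0,1]$, increasing in $m$, and $I(m,\mu)\ge m^{2/3}/K$ for $m\le1$. On $(0,\infty)\times(0,1)$ it is smooth, and
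\begin{gather}
\pa_mI=H_0,\qquad\pa_\mu I=a_0,\label{dI}\\
\Big(\frac{H_0^2}4-\kappa\Big)I-\frac{H_0^2}4\,\mu a_0=2\pi(1+\mu),\label{GB}\\
\frac{H_0^2}4\,a_0\le\pi(1-\mu^2)\,c(\rho)^2.\label{base}
\end{gather}
\end{lemma}

Note that $H_0^2/4-\kappa=s(\rho)^{-2}>0$. Moreover, for fixed $m>0$ and $\mu\in(0,1)$ there is $\Lambda\ge0$ such that
\begin{equation}\label{taylor}
I(m,\mu)-I\big((m-v)_+,\mu\big)\le H_0v+\Lambda v^2\qquad\text{for all }v\ge0.
\end{equation}

\subsection{Almost minimizers}

\begin{definition}\label{def:am}
Let $\mu\in(0,1)$ and $H\ge0$. A cycle $T$ is an \emph{$H$-almost minimizer} of $\E_\mu$ if there is $\Lambda\ge0$ such that, for every compactly supported integral $3$-current $S$,
\begin{equation}\label{am}
\E_\mu(T)\le\E_\mu(T+\pa S)+Hv+\Lambda v^2,\qquad\text{where }v=\|S\|(M\setminus\Co).
\end{equation}
\end{definition}

We call $\Sigma:=\spt T\setminus\Co$ the \emph{free surface} and $\gamma:=\overline\Sigma\cap\Co$ the \emph{contact set}. For a vector field $X$, we write $\dive_TX$ for its divergence along the tangent plane of $T$ and $X^\perp$ for its component normal to that plane.

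\begin{lemma}\label{lem:fv}
Let $T$ be an $H$-almost minimizer. Let $X$ be a smooth, compactly supported vector field such that the flow $\Phi_t$ of $-X$ maps $\Co$ into itself for $t\ge0$. Then
\begin{equation}\label{fv}
\int w\,\dive_TX\,d\|T\|\le H\int_{M\setminus\Co}|X^\perp|\,d\|T\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu\le1$ we have $w\circ\Phi_t\le w$, and so
\[
\E_\mu(\Phi_{t\#}T)\le\E_\mu(T)-t\int w\,\dive_TX\,d\|T\|+O(t^2).
\]
Moreover $\Phi_{t\#}T=T+\pa S_t$ with $S_t=\Phi_\#([0,t]\times T)$. Trajectories that start in $\Co$ stay there, hence
\[
\|S_t\|(M\setminus\Co)\le t\int_{M\setminus\Co}|X^\perp|\,d\|T\|+O(t^2).
\]
Insert these bounds in~\eqref{am}, divide by $t$ and let $t\to0^+$.
\end{proof}

In the next lemma it is essential that $\mu<1$.

\begin{lemma}\label{lem:low}
If $T$ is an $H$-almost minimizer, there is $K$ such that
\[
\|T\|(B_r(x)\setminus\Co)\ge r^2/K\qquad\text{for all }x\in\overline\Sigma,\ 0<r\le1.
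\]
\end{lemma}

\begin{proof}
Fix a closed ball centered in $\Co$ that contains $\spt T$. It is mapped into itself by $p_\Co$. It is also bi-Lipschitz to a Euclidean ball, so the Federer--Fleming isoperimetric inequalities hold in it.

The function $\alpha(r):=\|T\|(B_r(x)\setminus\Co)$ is positive and nondecreasing. For a.e.\ $r$ the current $T_r:=T\res B_r(x)$ is integral and
\begin{equation}\label{slice}
\|\pa T_r\|(M\setminus\Co)\le\alpha'(r).
\end{equation}
As $p_\Co$ is the identity on $\Co$, the $1$-cycle $Z=\pa T_r-p_{\Co\#}\pa T_r$ has mass at most $2\alpha'$. Thus $Z=\pa Q$ with $\M(Q)\le K(\alpha')^2$. The cycle $T':=T-T_r+p_{\Co\#}T_r+Q$ satisfies
\[
\E_\mu(T')\le\E_\mu(T)-(1-\mu)\alpha+K(\alpha')^2,\qquad\M(T'-T)\le2\alpha+K(\alpha')^2.
\]
If $(\alpha')^2\le\alpha$, then $T'-T=\pa S$ with $\M(S)\le K\alpha^{3/2}$, and~\eqref{am} gives
\[
(1-\mu)\alpha\le K(\alpha')^2+K\alpha^{3/2}+K\alpha^3.
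\]
Hence there is $\alpha_0>0$, independent of $x$, such that $\alpha\le K(\alpha')^2$ for a.e.\ $r$ with $\alpha(r)\le\alpha_0$. Integrating, we get $\alpha(r)\ge\min\{\alpha_0,r^2/K\}$.
\end{proof}

\section{The main geometric estimate}

Throughout this section $\mu\in(0,1)$ and $T$ is an $H$-almost minimizer of $\E_\mu$. We write $A=\|T\|(M\setminus\Co)$, $a=\|T\|(\Co)$ and
\begin{equation}\label{W}
W:=\Big(\frac{H^2}4-\kappa\Big)A-\kappa\mu a=\Big(\frac{H^2}4-\kappa\Big)\E_\mu(T)-\frac{H^2}4\,\mu a.
\end{equation}

\begin{theorem}\label{thm:geo}
If $A>0$, then $W\ge2\pi(1+\mu)$. If in addition $\gamma=\emptyset$, then $W\ge4\pi$.
\end{theorem}

By~\eqref{GB}, caps give equality in the first bound. The proof rests on two lemmas.

Given $y\in M$, we regard $s$, $c$ and $q$ as functions of $r=\dist(\cdot,y)$. The function $q$ is smooth on $M$, and $\nabla^2q\ge c\,g$ by the Hessian comparison theorem, where $g$ is the metric of $M$. We set
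\[
X_y:=\nabla\log q,\qquad e_y:=\dive_T\nabla q-2c\ge0,\qquad
\Theta(y):=\liminf_{t\to0}\frac1{\pi t^2}\int_{B_t(y)}w\,d\|T\|.
\]

\begin{lemma}\label{lem:mono}
If $y\in\Co$, then $\|T\|(B_t(y))\le Kt^2$ for small $t$, and
\begin{equation}\label{mono}
4\pi\Theta(y)+\int\frac{w\,e_y}q\,d\|T\|+\mu\int_\Co|X_y^\perp|^2\,d\|T\|
+\int_{M\setminus\Co}\Big(|X_y^\perp|-\frac H2\Big)^2d\|T\|\le W.
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\ge0$ is smooth and compactly supported, the flow of $-\phi\nabla q$ moves each point toward $y$ along a geodesic. By convexity it maps $\Co$ into itself. Hence, after a cutoff away from $\spt T$, we may use $X=\nabla q/(q+\delta)$ in~\eqref{fv}, for $0<\delta<1$. By~\eqref{scq},
\[
\dive_TX=\frac{2c+e_y}{q+\delta}-\frac{s^2}{(q+\delta)^2}+|X^\perp|^2
=\kappa+\frac{(2-\kappa\delta)\delta}{(q+\delta)^2}+\frac{e_y}{q+\delta}+|X^\perp|^2.
\]
Completing the square outside $\Co$, we obtain
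\begin{equation}\label{monod}
\int w\Big(\frac{(2-\kappa\delta)\delta}{(q+\delta)^2}+\frac{e_y}{q+\delta}\Big)d\|T\|
+\mu\int_\Co|X^\perp|^2d\|T\|+\int_{M\setminus\Co}\Big(|X^\perp|-\frac H2\Big)^2d\|T\|\le W.
\end{equation}
Let $F(\tau):=\int_{\{q<\tau\}}w\,d\|T\|$. The first term gives $F(\delta)\le4W\delta$, which is the stated upper bound because $w\ge\mu>0$. Furthermore,
\[
\int\frac{w\,\delta}{(q+\delta)^2}\,d\|T\|=\int_0^\infty\frac{2u}{(1+u)^3}\,\frac{F(\delta u)}{\delta u}\,du.
\]
The kernel $2u/(1+u)^3$ has integral one, and $\liminf_{\tau\to0}F(\tau)/\tau=2\pi\Theta(y)$. Letting $\delta\to0$ in~\eqref{monod}, Fatou's lemma yields~\eqref{mono}.
\end{proof}

\begin{lemma}\label{lem:dens}
If $y\in\gamma$, then $\Theta(y)\ge(1+\mu)/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the free surface leaves the obstacle at a linear rate.} Set
\[
\eta(r):=\max\big\{\dist(x,\Co):\ x\in\spt T\cap\overline B_r(y)\big\}\le r.
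\]
We claim that $\eta(r)\ge r/K$ for small $r$. Let $\alpha$ and $T_t$ be as in the proof of Lemma~\ref{lem:low}, with center $y$. For a.e.\ $t<r$ take $S=D_{p_\Co}T_t$, so that
\[
T+\pa S=T-T_t+p_{\Co\#}T_t-D_{p_\Co}\pa T_t.
\]
By~\eqref{hom} and~\eqref{slice} we have $\M(S)\le\eta(r)\alpha(t)$ and $\M(D_{p_\Co}\pa T_t)\le\eta(r)\alpha'(t)$. Thus~\eqref{am} gives
\[
(1-\mu)\alpha(t)\le\eta(r)\alpha'(t)+K\eta(r)\alpha(t).
\]
For small $r$ the last term can be absorbed. Integration over $(r/2,r)$ then gives $r\,\alpha(r/2)\le K\eta(r)\alpha(r)$. The claim follows from the lower bound of Lemma~\ref{lem:low} and the upper bound of Lemma~\ref{lem:mono}.

\emph{Step 2: blow-up.} Choose $r_j\downarrow0$ realizing the lower limit in $\Theta(y)$. Identify $T_yM$ with $\R^N$, and let $T_j$ and $\Co_j$ be the images of $T$ and $\Co$ under $r_j^{-1}\exp_y^{-1}$. The rescaled metrics $g_j$ converge smoothly on compact sets to the Euclidean one.

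The sets $\Co_j$ increase, and the closure of their union is a cone $\Co_0$. This cone is convex, because each $\Co_j$ is $g_j$-convex and $g_j$-geodesics converge to segments.

By Lemma~\ref{lem:mono} the masses of $T_j$ are locally bounded, so a subsequence converges to a locally integral current $T_0$ without boundary. Since $s/q\ge2/r$, inequality~\eqref{mono} also shows that $\int r^{-2}|(\nabla r)^\perp|^2\,d\|T\|<\infty$. By the Cauchy--Schwarz inequality,
\[
r_j^{-2}\int_{B_{Lr_j}(y)}|(\nabla r)^\perp|\,d\|T\|\to0\qquad\text{for every }L>0.
\]
Hence $\vec T_0\wedge x=0$ almost everywhere, and $T_0$ is a cone by the homotopy formula.

The open set $O:=\R^N\setminus\Co_0$ is disjoint from every $\Co_j$. After rescaling,~\eqref{am} says that on compact subsets of $O$ the current $T_j$ minimizes the $g_j$-mass under perturbations $\pa S$, up to an error $Kr_j(\M(S)+\M(S)^2)$. The usual compactness argument for minimizing currents~\cite[Theorem~34.5]{SimB} is unaffected by this vanishing error and by the convergence of the metrics. It shows that $T_0$ minimizes mass under perturbations $\pa S$ with $\spt S\Subset O$, and that $\|T_j\|\rightharpoonup\|T_0\|$ in $O$.

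By Step 1 there are points $x_j\in\spt T_j\cap\overline B_1$ at $g_j$-distance at least $1/K$ from $\Co_j$. Any limit point $x_0$ lies in $O$. By Lemma~\ref{lem:low} and the convergence of the measures, $x_0\in\spt T_0$.

\emph{Step 3: the link.} The current $T_0$ is the cone over an integral $1$-cycle in $\mathbb S^{N-1}$. This cycle is a sum of simple closed Lipschitz curves whose lengths add up to its mass~\cite[4.2.25]{Fed}. By Step 2, one of these curves, say $\beta$, meets $O$.

There is no cancellation in the sum, so the cone over $\beta$ has the same minimality property in $O$ as $T_0$. Thus $\beta$ is a stationary integral varifold in $\mathbb S^{N-1}\cap O$. By~\cite{AA} it is there a locally finite network of geodesic arcs, balanced at the vertices. Being a simple curve, it is a geodesic as long as it stays in $O$.

If $\beta\subset O$, it is a great circle. Otherwise $\beta$ contains an open arc of a great circle that lies in $O$ and has its endpoints in $\Co_0$. This arc has length at least $\pi$, since a shorter one would lie in the convex cone $\Co_0$. In both cases $\beta\cap O$ has length at least $\pi$. In both cases the closed curve $\beta$ also contains two antipodal points, so its total length is at least $2\pi$. By lower semicontinuity,
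\[
\pi\Theta(y)\ge\mu\|T_0\|(B_1)+(1-\mu)\|T_0\|(B_1\cap O)\ge\mu\pi+(1-\mu)\frac\pi2.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:geo}]
If $\gamma\ne\emptyset$, apply Lemmas~\ref{lem:mono} and~\ref{lem:dens} at a point of $\gamma$.

If $\gamma=\emptyset$, then $\Sigma$ has positive distance from $\Co$. Hence $T\res\Co$ is a cycle, and it bounds a current supported in $\Co$. Removing it and using~\eqref{am} with $v=0$, we find $a=0$. Now choose $y\in\Sigma$ at which $T$ has density at least one. Multiply $\nabla q/(q+\delta)$ by a cutoff function that equals one near $\Sigma$ and vanishes near $\Co$. Lemma~\ref{lem:fv} applies to the resulting field, and the computation of Lemma~\ref{lem:mono} gives $W\ge4\pi\Theta(y)\ge4\pi$.
\end{proof}

\section{The capillary isoperimetric inequality outside convex sets}

Minimizing sequences in $M$ may escape to infinity. To prevent this without introducing a second obstacle, we count volume only in a large ball. Fix $o\in\Co$ and define
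\[
V_R(T):=\inf\big\{\|S\|(B_R(o)\setminus\Co):\ \pa S=T\big\},
\]
where $B_R(o)$ is open. The proof of the next lemma is given in the Appendix.

\begin{lemma}\label{lem:VR}
The functional $V_R$ has the following properties.
\begin{itemize}
\item[(i)] For every cycle $T$ we have $V_R(T)\to V_\Co(T)$ as $R\to\infty$.
\item[(ii)] If $p$ is the projection onto $\overline B_R(o)$, then $V_R(p_\#T)=V_R(T)$.
\item[(iii)] If cycles $T_j$ supported in $\overline B_R(o)$ have bounded masses and converge weakly to $T$, then $V_R(T_j)\to V_R(T)$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Suppose that $\E_{\mu_*}(T_*)<I(V_\Co(T_*),\mu_*)$ for some cycle $T_*$. By continuity we may assume $\mu_*\in(0,1)$. By Lemma~\ref{lem:VR}(i) there are $R>0$ and $\sigma\in(0,1)$ such that
\[
\E_{\mu_*}(T_*)<\sigma I(m_*,\mu_*),\qquad\text{where }m_*:=V_R(T_*).
\]
Let $\rho_*$ be an upper bound for the radii of the caps of volume at most $m_*$. Fix $\eps>0$ so small that
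\begin{equation}\label{eps}
\eps<\mu_*<1-\eps\qquad\text{and}\qquad\sigma\big(1+\eps\,c(\rho_*)^2\big)<1.
\end{equation}
We minimize
\[
\mathcal G(T,\mu):=\E_\mu(T)-\sigma I\big(\min\{V_R(T),m_*\},\mu\big)
\]
over all cycles $T$ and all $\mu\in[\eps,1-\eps]$.

The infimum is finite and negative. Since $\E_\mu\ge\eps\M$, minimizing sequences have bounded mass. By Lemma~\ref{lem:VR}(ii) we may project them into $\overline B_R(o)$ without increasing $\mathcal G$. The compactness theorem for integral currents and Lemma~\ref{lem:VR}(iii) then provide a minimizer $(T,\mu)$. Setting $m:=\min\{V_R(T),m_*\}$, we have
\begin{equation}\label{neg}
\E_\mu(T)<\sigma I(m,\mu).
\end{equation}
In particular $m>0$, so $T$ is not supported in $\Co$.

Let $H_0$ and $a_0$ refer to $B^{-\mu}[m]$. If $v=\|S\|(M\setminus\Co)$, then $V_R(T+\pa S)\ge V_R(T)-v$. By minimality and~\eqref{taylor}, $T$ is an $H_0$-almost minimizer of $\E_\mu$. Let $a=\|T\|(\Co)$. Theorem~\ref{thm:geo}, followed by~\eqref{neg} and~\eqref{GB}, gives
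\begin{equation}\label{chain}
2\pi(1+\mu)\le\Big(\frac{H_0^2}4-\kappa\Big)\E_\mu(T)-\frac{H_0^2}4\,\mu a
<2\pi\sigma(1+\mu)+\frac{H_0^2}4\,\mu\,(\sigma a_0-a).
\end{equation}

If $\eps<\mu<1-\eps$, then $\pa_\mu\mathcal G(T,\mu)=0$. By~\eqref{dI} this means $a=\sigma a_0$, and~\eqref{chain} contradicts $\sigma<1$.

If $\mu\in\{\eps,1-\eps\}$, then $\mu(1-\mu^2)\le2\eps$. By~\eqref{base} the last term in~\eqref{chain} is at most $2\pi\sigma\eps\,c(\rho_*)^2$, and~\eqref{chain} contradicts~\eqref{eps}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Put $\mu=-\lambda$ and write $J$ for $J_{\lambda,\Co}$. If $E$ is bounded, the only compactly supported filling of $T=\pa[\![E]\!]$ is $[\![E]\!]$, by the constancy theorem. Thus $V_\Co(T)=m$, and~\eqref{main1} is a case of~\eqref{main2}. In general, let $v(t):=|E\setminus B_t(o)|$. For a.e.\ $t$,
\begin{equation}\label{cut}
J(E\cap B_t(o))+J(E\setminus B_t(o))\le J(E)+2|v'(t)|.
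\end{equation}
Letting $t\to\infty$ along a sequence on which $v'(t)\to0$, we obtain~\eqref{main1}.

A set of the kind described in the statement has energy at most $I(m,\mu)$, so it gives equality. For the converse, assume that $\mu\in(0,1)$ and $J(E)=I(m,\mu)$.

\emph{Step 1: equality in the main estimate.} Applying~\eqref{main1} to both sets in~\eqref{cut} and using Lemma~\ref{lem:cap}, we get $v^{2/3}\le K|v'|$ for a.e.\ large $t$. Hence $v$ vanishes eventually, and we may assume that $E$ is bounded.

By Theorem~\ref{thm2} and~\eqref{taylor}, $T=\pa[\![E]\!]$ is an $H_0$-almost minimizer. The function $\mu'\mapsto\E_{\mu'}(T)-I(m,\mu')$ is nonnegative and vanishes at $\mu$. Therefore
\begin{equation}\label{areas}
a=a_0>0,\qquad A=A_0<4\pi s(\rho)^2.
\end{equation}
By~\eqref{GB} we have $W=2\pi(1+\mu)<4\pi$, so $\gamma\ne\emptyset$ by Theorem~\ref{thm:geo}.

In $M\setminus\Co$ the set $E$ minimizes perimeter under a volume constraint, so $\Sigma$ is a smooth surface, see~\cite{Mor}. We take $E$ open, with $\pa E\setminus\Co=\Sigma$, and denote its outer normal by $\nu$. Since $E$ minimizes $J-I(|\cdot|,\mu)$, the mean curvature of $\Sigma$ equals $H_0$.

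Fix $y\in\gamma$ and let $X$ be the field in the proof of Lemma~\ref{lem:mono}. Given $\chi\in C_c^\infty(M\setminus\Co;[0,1])$, apply~\eqref{fv} to $(1-\chi)X$ and the divergence theorem on $\Sigma$ to $\chi X$. Letting $\chi\uparrow1$ on $M\setminus\Co$, we see that~\eqref{fv} holds with $X\cdot\nu$ in place of $|X^\perp|$. Hence~\eqref{mono} holds with $(X_y\cdot\nu-H_0/2)^2$ as the last integrand. By Lemma~\ref{lem:dens} all three integrals vanish, that is,
\begin{equation}\label{eq}
X_y\cdot\nu=\frac{H_0}2\ \text{ and }\ e_y=0\ \text{ on }\Sigma,\qquad
X_y\cdot\nu=0\ \text{ a.e.\ on }\pa^*E\cap\Co.
\end{equation}

\emph{Step 2: reduction to the model space.} Let $(y,x)$ denote the open geodesic segment from $y$ to $x$. We claim that
\begin{equation}\label{star}
E=\bigcup_{x\in\Sigma}(y,x)\qquad\text{for every }y\in\gamma.
\end{equation}
A ray from $y$ that has left $\Co$ never returns to it. By~\eqref{eq} it can cross $\Sigma$ only transversally and outward, hence at most once. It follows that the union $U$ in~\eqref{star} is open and that $E=U\setminus\Co$. By~\eqref{eq} again, the radial derivative of the characteristic function of $E$ is nonpositive, so $|U\setminus E|=0$. As $\Co$ is the closure of its interior, $U\cap\Co=\emptyset$. This proves~\eqref{star}.

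The form $\nabla^2q-c\,g$ is nonnegative and vanishes on $\nabla r$. At $x\in\Sigma$ it also vanishes on the transversal plane $T_x\Sigma$, because $e_y=0$. So it vanishes identically at $x$. By the equality case of the Hessian comparison theorem, all radial sectional curvatures along $(y,x)$ equal $-\kappa$.

Fix one point of $\gamma$, and let $\Psi:M\to\mathbb M$ be the diffeomorphism that identifies normal coordinates at this point with normal coordinates in $\mathbb M$. By the previous paragraph, $d\Psi$ is an isometry at every point of $\overline E$. In particular $\Psi$ sends all segments in~\eqref{star}, for all $y\in\gamma$, to geodesic segments, and preserves their lengths and their angles with $\Sigma$. We may therefore regard $E$, $\Sigma$ and $\gamma$ as subsets of $\mathbb M$. There~\eqref{star} and the first identity in~\eqref{eq} still hold for all $y\in\gamma$, and $\Sigma$ still has mean curvature $H_0$.

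\emph{Step 3: the free surface is spherical.} In $\mathbb M$ we have $\nabla^2q=c\,g$. Differentiating $\nabla q\cdot\nu=H_0q/2$ along $\Sigma$ shows that the tangential gradient of $q$, where it is nonzero, is a principal direction with curvature $H_0/2$. On an open set where this gradient vanishes, $\Sigma$ is a piece of a sphere. By continuity, both principal curvatures equal $H_0/2$ everywhere. Thus each component $\Sigma_i$ of $\Sigma$ is an open subset of a sphere $S_i$ of radius $\rho$.

Let $x\in\Sigma_i$, $y\in\gamma$ and $r=\dist(x,y)$. The identity $X_y\cdot\nu=H_0/2$ reads
\[
\nabla r\cdot\nu=\frac{s(r/2)}{c(r/2)}\,\frac{c(\rho)}{s(\rho)}.
\]
The right-hand side is the cosine of the base angle of an isosceles triangle with legs $\rho$ and base $r$. Hence $y\in S_i$, and so $\gamma\subset S_i$.

\emph{Step 4: the base is flat.} The sets $E_i=\bigcup_{x\in\Sigma_i}(y,x)$ are the components of $E$, so they do not depend on $y\in\gamma$. Take distinct points $y_1,y_2\in\gamma$ and $x\in\Sigma_i$, and consider the circle on $S_i$ through these three points. Every point of the chord $(y_1,x)$ lies on a chord from $y_2$ to a point of $\Sigma_i$, and the same holds with $y_1$ and $y_2$ exchanged. Consequently $\Sigma_i$ contains the whole open arc from $y_1$ to $y_2$ through $x$.

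Project $S_i$ stereographically from a point $y_1\in\gamma$, and call $D$ and $G$ the images of $\Sigma_i$ and $\gamma\setminus\{y_1\}$. Then $D$ is a planar domain with $D\cap G=\emptyset$ and $\pa D\subset G$. By the previous paragraph it is invariant under all dilations centered at points of $G$.

The set $G$ has at least two points, since otherwise $\Sigma_i$ would have full measure in $S_i$, contrary to~\eqref{areas}. Dilations with two different centers generate the translations along the line joining them. As $D$ is not the whole plane, $G$ lies in a line. It follows that $D$ is a half-plane and $G=\pa D$.

Thus $\gamma$ is a circle, and each $E_i$ is a solid cap whose base is the disc bounded by $\gamma$. Two such components would lie on opposite sides of this disc. The disc would then not belong to $\pa^*E$, and we would have $a=0$, contrary to~\eqref{areas}. So $E$ is a single cap of radius $\rho$ with free area $A_0$, that is, a copy of $B^\lambda[m]$. Its base is $\pa E\setminus\Sigma$, which in $M$ is contained in $\pa\Co$.
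\end{proof}

\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{lem:cap}]
Consider a ball of radius $\rho$ whose center lies at height $h\in[0,\rho]$ above $\pa\mathbf H$, and let $b$ be the radius of the base of the resulting cap. Trigonometry in the right triangle with sides $h$, $b$ and hypotenuse $\rho$ shows that the contact angle is $\arccos(-\mu)$ exactly when $s(h)=\mu s(\rho)$, and that
\[
s(b)^2c(h)^2=s(\rho)^2-s(h)^2.
\]

For fixed $\mu$ we have
\[
\Big(\frac{dh}{d\rho}\Big)^2=\frac{\mu^2(1+\kappa s(\rho)^2)}{1+\kappa\mu^2s(\rho)^2}\le1.
\]
So as $\rho$ increases, the normal velocity of the sphere is positive almost everywhere, and $\pa m/\pa\rho>0$. The cap lies between a half-ball and a ball of radius $\rho$, and its spherical part contains a hemisphere. These facts give existence, uniqueness, continuity and smoothness, as well as the upper bound on $\rho$ and the lower bound on $I$.

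For any smooth variation of $(\rho,h)$ at a cap with parameter $\mu\in(0,1)$, the first variation formula gives $dA_0+\mu\,da_0=H_0\,dm$. Hence $dI=H_0\,dm+a_0\,d\mu$. This is~\eqref{dI}, and it implies the monotonicity in $m$.

The spherical part has Gauss curvature $H_0^2/4-\kappa$. The geodesic curvature of the contact circle in the spherical part is $-\mu$ times its geodesic curvature in the base, and the latter has integral $2\pi+\kappa a_0$. By the Gauss--Bonnet theorem,
\[
\Big(\frac{H_0^2}4-\kappa\Big)A_0-\mu(2\pi+\kappa a_0)=2\pi,
\]
which is~\eqref{GB}. Finally, $a_0=2\pi q(b)\le\pi s(b)^2\le\pi(1-\mu^2)s(\rho)^2$, and~\eqref{base} follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:VR}]
We write $D_o$ for the operator $D_f$ associated with the constant map $f\equiv o$.

(i) Clearly $V_R\le V_\Co$. Let $\spt T\subset B_{R_0}(o)$, let $R>R_0$, and let $\pa S=T$. Put $v=\|S\|(B_R(o)\setminus\Co)$. By slicing there is $t\in(R_0,R)$ such that $S_t:=S\res B_t(o)$ is integral and
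\[
\pa S_t=T+Z,\qquad\|Z\|(M\setminus\Co)\le\frac v{R-R_0}.
\]
Let $p_0$ be the projection onto $\overline B_{R_0}(o)$. By~\eqref{hom}, the current $p_{0\#}S_t+D_o(p_{0\#}Z)$ has boundary $T$, and its mass outside $\Co$ is at most $v+R_0v/(R-R_0)$. Hence $V_\Co(T)\le\frac R{R-R_0}V_R(T)$.

(ii) We have $p_\#T-T=\pa D_pT$, and $D_pT$ has no mass in the open ball $B_R(o)$.

(iii) For integral cycles of bounded mass in a fixed ball, weak convergence implies convergence in the flat metric~\cite[Theorem~31.2]{SimB}. After projecting onto the ball, we can write $T-T_j=Z_j+\pa S_j$, with integral currents supported in $\overline B_R(o)$ and $\M(Z_j)+\M(S_j)\to0$. Since $Z_j$ is a cycle, $T-T_j=\pa(S_j-D_oZ_j)$. Therefore
\[
|V_R(T)-V_R(T_j)|\le\M(S_j)+R\,\M(Z_j)\to0.\qedhere
\]
\end{proof}

\end{document}
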